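\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ii{\mathrm{i}}
\def\ve{\varepsilon}
\def\Lm{\Lambda^+_m}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{An elementary diagonalization of the compactified trigonometric Ruijsenaars-Schneider systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
G\"orbe and Halln\"as constructed, from discretised $A_{n-1}$ Macdonald polynomials, an orthonormal eigenbasis for the compactified trigonometric Ruijsenaars-Schneider systems with type (i) couplings. Their computation of the norms rests on the self-duality theorem for Macdonald polynomials. We give a short proof of their result that uses only finite-dimensional linear algebra and basic facts about symmetric polynomials. The main step identifies the dual orthogonality weights by comparing two vertices of the configuration simplex. Self-duality and the evaluation formula are obtained as by-products.
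\end{abstract}

\section{Introduction}\label{sec:intro}
Among the integrable $n$-particle models of Ruijsenaars and Schneider \cite{RS} there is a trigonometric one with a compact phase space \cite{Rui}. For small couplings, it was quantised and solved by van Diejen and Vinet \cite{vDV}. Feh\'er and Kluck \cite{FKl} found compact forms of the classical model at larger couplings, and G\"orbe and Halln\"as \cite{GH} solved the quantum problem for all the couplings known as type (i). The purpose of this note is to give a simpler proof of the main theorem of \cite{GH}.

To describe the result, fix $n\geq 2$, a scale parameter $\alpha>0$ and $p,q\in\{1,\dots,n-1\}$ with $pq\equiv1\pmod n$. Throughout, the coupling $g$ is subject to the type (i) condition and the quantisation condition of \cite{GH}, namely
\begin{equation}\label{cond}
\frac pn-\frac1{nq}<\frac{\alpha g}{2\pi}<\frac pn+\frac1{n(n-q)},\qquad
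M\equiv\frac{2\pi}{\alpha}p-ng\in\Z\setminus\{0\}.
\end{equation}
After a change of coordinates, the theorem says that suitably normalised Macdonald polynomials $\tilde P_\lambda$ satisfy
\begin{equation}\label{orth}
\sum_{\mu}\Delta(\mu)\tilde P_\lambda(\rho+\mu)\overline{\tilde P_\kappa(\rho+\mu)}
=\delta_{\lambda\kappa}\frac{\cN_0}{\Delta(\lambda)},\qquad \cN_0=\sum_\mu\Delta(\mu).
\end{equation}
Here $\kappa,\lambda,\mu$ run over the lattice points of a simplex, and $\Delta$ is an explicit positive weight. The original formulation is Theorem \ref{Thm} below.

The difficult part of \eqref{orth} is the value of the norms. In \cite{vDV,GH}, and in the extension to other root systems \cite{vDE}, it is deduced from the self-duality theorem and the evaluation formula for Macdonald polynomials, which in type $A$ go back to Koornwinder \cite{Koo} (see \cite[Section VI.6]{Mac95}). The paper \cite{GH} also imports the commutativity of the Hamiltonians \cite{Rui87} and sign properties of their coefficients \cite{FG,FKl}. We use none of these results.

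Instead, we compare two triangular bases of symmetric polynomials. The eigenpolynomials $P_\lambda$ are orthogonal for $\Delta$. The polynomials $R_\mu$, which express an eigenfunction at the site $\mu$ in terms of its eigenvalues, are orthogonal for an unknown weight $w$. We show that the \emph{last} members of the two bases are proportional and vanish nowhere on the lattice. This forces $w$ to be proportional to $\Delta$, and \eqref{orth} follows.

Several ingredients are borrowed. The truncation and adjointness of the operators follow \cite{vDV,GH}. The triangularity argument, and the way commutativity follows from it, are Macdonald's \cite{Mac95,Mac00}. The polynomials $R_\mu$ are implicit in Koornwinder's proof. They appear, with their orthogonality for $w$, in the work of van Diejen and G\"orbe \cite{vDG}, which is closest to our approach and which relies on \cite{vDV} in the trigonometric case. Conjugation by a Gaussian is a standard device \cite{Che,DFK}. The identification of $w$ is modelled on the proof that a persymmetric Jacobi matrix is determined by its spectrum \cite{dBG,GTVZ}. As far as we know, the proofs of Propositions \ref{Prop:restr} and \ref{Prop:main} are new.

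Section \ref{sec:quant} sets up the Hilbert space and the operators, Section \ref{sec:eig} proves the theorem, and Section \ref{sec:disc} contains some closing comments.

\medskip
\textit{Note.} We write $\ve=\sgn(M)$, $m=|M|$ and $h=\ve g$, so that
\begin{equation}\label{trunc}
nh+m=\ve p\,\frac{2\pi}{\alpha}.
\end{equation}
We also put $[z]=\sin(\alpha z/2)$ and, for integers $l\geq0$,
$$
(z)_l=[z][z+1]\cdots[z+l-1],\qquad (z)_{-l}=\frac1{[z-1]\cdots[z-l]}=\frac{(-1)^l}{(1-z)_l}.
$$

\section{Quantisation}\label{sec:quant}
We work with the standard base of $A_{n-1}$ and the signed coupling $h$, which lets us treat all $p$ and both signs of $M$ together. The coordinates of \cite{GH} are restored in Subsection \ref{subsec:basis}.

\subsection{Root system notation}
The root system $A_{n-1}$ lies in $E_n=\{x\in\R^n\mid x_1+\dots+x_n=0\}$ and has positive roots $e_i-e_j$, $i<j$. Let $Q$, $\Lambda$ and $\Lambda^+$ be its root lattice, weight lattice and dominant cone, and let $\omega_1,\dots,\omega_{n-1}$ be the fundamental weights. The orbits $\Omega_r=S_n(\omega_r)$ satisfy $-\Omega_r=\Omega_{n-r}$, and $\nu_i-\nu_j\in\{0,\pm1\}$ for $\nu\in\Omega_r$. Set
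$$
\rho=h(\omega_1+\dots+\omega_{n-1}),\qquad \Lm=\{\lambda\in\Lambda^+\mid\lambda_1-\lambda_n\leq m\},
$$
so that $\langle e_i-e_j,\rho\rangle=(j-i)h$.

We order $\Lambda$ by comparing the sequences $(\lambda_1-\lambda_n,\lambda_1,\dots,\lambda_n)$ lexicographically. This total order is compatible with addition, and positive roots are greater than $0$, so each dominant weight is the greatest element of its orbit. The set $\Lm$ is a finite initial segment of $\Lambda^+$, whose last element is the vertex
$$
v=m\omega_1.
$$

By a polynomial we mean a linear combination of the functions $X^\lambda(x)=e^{\ii\alpha\langle\lambda,x\rangle}$, $\lambda\in\Lambda$. Leading terms refer to the order just defined. Let $\cP$ be the algebra of symmetric polynomials, and let $\cP_m$ be the subspace of those whose exponents are at most $v$. Any family in $\cP$ having each $\lambda\in\Lambda^+$ as leading exponent exactly once is a basis, and its members with $\lambda\in\Lm$ form a basis of $\cP_m$. An example is
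$$
\cE^\lambda=\cE_1^{l_1}\cdots\cE_{n-1}^{l_{n-1}},\qquad\text{where}\quad \lambda=\sum_rl_r\omega_r,\quad \cE_r=\sum_{\nu\in\Omega_r}X^\nu .
$$
Two further standard facts will be used \cite[Chapter VI]{Bou}. The Weyl denominator $\delta(x)=\prod_{i<j}[x_i-x_j]$ divides every antisymmetric polynomial, and an open alcove meets each orbit of the affine Weyl group at most once.

\subsection{The finite-dimensional Hilbert space}
The type (i) condition enters only through the following lemma.

\begin{lemma}\label{Lem:zeros}
Let $k\in\{0,\dots,n\}$ and let $s$ be real with $0\leq s\leq m$. Then $[kh+s]=0$ if and only if $(k,s)=(0,0)$ or $(k,s)=(n,m)$.
\end{lemma}

\begin{proof}
Put $y=\alpha g/2\pi$ and $b=(pq-1)/n$. The bounds on $y$ in \eqref{cond} are $b/q$ and $(p-b)/(n-q)$. Each forms with $p/n$ a pair of fractions $a/c<a'/c'$ with $a'c-ac'=1$. A fraction $j/k$ strictly between such a pair has
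$$
k=c(a'k-jc')+c'(jc-ak)\geq c+c'>n.
$$
Since $p/n$ is in lowest terms, the closed interval with endpoints $y$ and $p/n$ contains no fraction with denominator less than $n$.

Let $0<k<n$. It follows that there is no integer between $ky$ and $kp/n$, nor between $kp/n=p-(n-k)p/n$ and $p-(n-k)y$, endpoints included. As $s$ runs from $0$ to $m$, the number $\ve\alpha(kh+s)/2\pi$ runs from $ky$ to $p-(n-k)y$. Hence $[kh+s]\neq0$. The case $k=1$ forces $m<2\pi/\alpha$, which settles $k=0$. Finally, \eqref{trunc} gives
\begin{equation}\label{refl}
[(n-k)h+m-s]=(-1)^{p-1}[kh+s],
\end{equation}
which reduces $k=n$ to $k=0$.
\end{proof}

Let $\cH$ be the space of complex functions on the lattice $\rho+\Lm$.

\begin{corollary}\label{Cor:sep}
The functions $\cE_1,\dots,\cE_{n-1}$ separate the points of $\rho+\Lm$. Hence the restriction map $\cP\to\cH$ is onto.
\end{corollary}

\begin{proof}
The values $\cE_r(x)$ determine the multiset $\{e^{\ii\alpha x_j}\}$, and thus the orbit of $x$ under $S_n\ltimes\frac{2\pi}\alpha Q$. By Lemma \ref{Lem:zeros}, $\delta$ has no zero on the convex hull of $\rho+\Lm$, so this hull lies in one open alcove. Surjectivity follows by interpolation.
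\end{proof}

For $\mu\in\Lm$, define
\begin{equation}\label{Delta}
\Delta(\mu)=\prod_{i<j}d_{j-i}(\mu_i-\mu_j),\qquad
d_k(l)=\frac{[kh+l]}{[kh]}\,\frac{((k+1)h)_l}{((k-1)h+1)_l}.
\end{equation}

\begin{lemma}\label{Lem:pos}
We have $0<\Delta(\mu)<\infty$ for all $\mu\in\Lm$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lem:zeros}, no sine in \eqref{Delta} vanishes, and the non-zero values of $[kh+s]$, $0\leq s\leq m$, have a common sign $\eta_k$. Put $\tau_k=\eta_{k-1}\eta_k$, so that $\tau_{n+1-k}=\tau_k$ by \eqref{refl}. The sign of $d_k(l)$ is $(\tau_k\tau_{k+1})^l$. It is therefore enough to consider $\mu=\omega_r$, where the sign telescopes to
$$
\prod_{i\leq r<j}\tau_{j-i}\tau_{j-i+1}=\prod_{i=1}^r\tau_{r+1-i}\tau_{n+1-i}=\prod_{i=1}^r\tau_{r+1-i}\tau_i=1.\qedhere
$$
\end{proof}

We equip $\cH$ with the inner product $(\phi,\psi)=\sum_{\mu\in\Lm}\Delta(\mu)\phi(\rho+\mu)\overline{\psi(\rho+\mu)}$.

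\subsection{The discrete difference operators}
For $r=1,\dots,n-1$, the Macdonald-Ruijsenaars operator $D_r$ is given by
$$
(D_rf)(x)=\sum_{\nu\in\Omega_r}V_\nu(x)f(x+\nu),\qquad
V_\nu(x)=V_\nu(h;x)=\frac{\delta(x+h\nu)}{\delta(x)}.
$$
The coefficients $V_\nu$ are real and $\frac{2\pi}\alpha\Lambda$-periodic.

\begin{proposition}\label{Prop:adj}
Let $\mu\in\Lm$ and $\nu\in\Omega_r$. Then $V_\nu(\rho+\mu)$ is finite, and it vanishes if and only if $\mu+\nu\notin\Lm$. If $\mu+\nu\in\Lm$, then
\begin{equation}\label{balance}
\Delta(\mu)V_\nu(\rho+\mu)=\Delta(\mu+\nu)V_{-\nu}(\rho+\mu+\nu).
\end{equation}
Consequently, $D_r$ restricts to an operator on $\cH$, with adjoint $D_{n-r}$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{Lem:zeros} to
$$
V_\nu(\rho+\mu)=\prod_{i<j}\frac{[(j-i+\nu_i-\nu_j)h+\mu_i-\mu_j]}{[(j-i)h+\mu_i-\mu_j]}.
$$
No denominator vanishes. A numerator vanishes precisely when $\mu_i=\mu_{i+1}$ and $\nu_i-\nu_{i+1}=-1$ for some $i$, or when $\mu_1-\mu_n=m$ and $\nu_1-\nu_n=1$. These are exactly the ways in which $\mu+\nu$ can leave $\Lm$. Equation \eqref{balance} holds separately for each pair $i<j$, because
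$$
d_k(l)\frac{[(k+1)h+l]}{[kh+l]}=d_k(l+1)\frac{[(k-1)h+l+1]}{[kh+l+1]}.
$$
As $-\Omega_r=\Omega_{n-r}$, it says that $D_r$ and $D_{n-r}$ are adjoint.
\end{proof}

\section{Joint eigenfunctions}\label{sec:eig}

\subsection{Triangularity}
Let $\gamma(x)=e^{\ii\alpha\langle x,x\rangle/2}$ be the Gaussian.

\begin{lemma}\label{Lem:tri}
If $f\in\cP$ has leading term $X^\lambda$, then $D_rf$ and $\gamma^{-1}D_r(\gamma f)$ belong to $\cP$, and
$$
D_rf=\cE_r(\rho+\lambda)X^\lambda+\text{lower terms},\qquad
\gamma^{-1}D_r(\gamma f)=cX^{\lambda+\omega_r}+\text{lower terms},
$$
with $c\neq0$.
\end{lemma}

\begin{proof}
Put $F_\nu(x)=\delta(x+h\nu)f(x+\nu)$. Then
$$
\delta\, D_rf=\sum_{\nu\in\Omega_r}F_\nu,\qquad
\delta\,\gamma^{-1}D_r(\gamma f)=\gamma(\omega_r)\sum_{\nu\in\Omega_r}X^\nu F_\nu.
$$
Both sums are antisymmetric polynomials, hence divisible by $\delta$. Since $\delta$ has leading exponent $\omega_1+\dots+\omega_{n-1}$, the leading term of $F_\nu$ is $e^{\ii\alpha\langle\nu,\rho+\lambda\rangle}$ times that of $\delta f$. This gives the first formula. In the second sum, only $\nu=\omega_r$ contributes to the leading term.
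\end{proof}

\begin{corollary}\label{Cor:diag}
The operators $D_r$ are simultaneously diagonal in an orthonormal basis of $\cH$.
\end{corollary}

\begin{proof}
For $\lambda\in\Lambda^+$, restrict to the lattice all symmetric polynomials with exponents at most $\lambda$. This gives an increasing chain of subspaces of $\cH$ whose dimensions grow by at most one at each step. The chain exhausts $\cH$ by Corollary \ref{Cor:sep}, and each subspace is $D_r$-invariant by Lemma \ref{Lem:tri}. In an orthonormal basis adapted to the chain, both $D_r$ and its adjoint $D_{n-r}$ are upper triangular. Hence they are diagonal.
\end{proof}

For $f\in\cP$, we can thus define an operator $f(D)$ on $\cH$ by substituting $D_r$ for $\cE_r$. We also need the constants
$$
c_\mu=\prod_{i<j}\frac{((j-i)h)_{\mu_i-\mu_j}}{((j-i+1)h)_{\mu_i-\mu_j}},\qquad\mu\in\Lm.
$$
They are finite and non-zero by Lemma \ref{Lem:zeros}, and $c_{\mu+\omega_r}=c_\mu/V_{\omega_r}(\rho+\mu)$ whenever $\mu+\omega_r\in\Lm$.

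\begin{lemma}\label{Lem:R}
For each $\mu\in\Lm$ there is an $R_\mu\in\cP_m$, with leading term $c_\mu X^\mu$, such that
\begin{equation}\label{R}
(R_\mu(D)\phi)(\rho)=\phi(\rho+\mu)\qquad\text{for all }\phi\in\cH.
\end{equation}
\end{lemma}

\begin{proof}
We use induction along the order, starting from $R_0=1$. Write a given non-zero element of $\Lm$ as $\mu+\omega_r$ with $\mu\in\Lm$, and define $R_{\mu+\omega_r}$ by
$$
\cE_rR_\mu=\sum_{\nu\in\Omega_r,\ \mu+\nu\in\Lm}V_\nu(\rho+\mu)R_{\mu+\nu}.
$$
This is possible because $V_{\omega_r}(\rho+\mu)\neq0$ and all other indices are smaller than $\mu+\omega_r$. The leading term is as claimed. Property \eqref{R} carries over, since
$$
(R_\mu(D)D_r\phi)(\rho)=(D_r\phi)(\rho+\mu)=\sum_{\nu\in\Omega_r,\ \mu+\nu\in\Lm} V_\nu(\rho+\mu)\phi(\rho+\mu+\nu).\qedhere
$$
\end{proof}

\subsection{$A_{n-1}$ Macdonald polynomials}

\begin{proposition}\label{Prop:restr}
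The restriction map $\cP_m\to\cH$ is bijective.
\end{proposition}

\begin{proof}
By \eqref{R}, the operators $R_\mu(D)$ are linearly independent. There are $\dim\cH$ of them, so they span all operators that are diagonal in the basis of Corollary \ref{Cor:diag}. Since $R_\mu\in\cP_m$, every operator $\cE^\lambda(D)$, $\lambda\in\Lambda^+$, is therefore a linear combination of the $\cE^\mu(D)$ with $\mu\in\Lm$.

Now apply these operators to the Gaussian. For $\lambda=\sum_rl_r\omega_r$, Lemma \ref{Lem:tri} shows that
$$
G_\lambda=\gamma^{-1}D_1^{l_1}\cdots D_{n-1}^{l_{n-1}}\gamma
$$
is a symmetric polynomial with leading exponent $\lambda$. So the $G_\lambda$ form a basis of $\cP$, and each of them agrees on the lattice with a combination of the $G_\mu\in\cP_m$, $\mu\in\Lm$. By Corollary \ref{Cor:sep}, $\cP_m\to\cH$ is onto, and the two spaces have the same dimension.
\end{proof}

From now on we identify $\cP_m$ with $\cH$. Gram-Schmidt orthogonalisation of the $\cE^\lambda$, $\lambda\in\Lm$, gives an orthogonal basis of polynomials $P_\lambda$ with leading terms $X^\lambda$. Up to scalars, this is the basis constructed in Corollary \ref{Cor:diag}. Thus, by Lemma \ref{Lem:tri},
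\begin{equation}\label{eig}
D_rP_\lambda=\cE_r(\rho+\lambda)P_\lambda,\qquad r=1,\dots,n-1,
\end{equation}
and the joint eigenspaces are one-dimensional by Corollary \ref{Cor:sep}.

The $P_\lambda$ are the Macdonald polynomials with coupling $h$. Indeed, for generic $(\alpha,h)$ the latter are by definition the monic triangular solutions of \eqref{eig}. At our parameter values, some linear combination of the $D_r$ has simple spectrum on $\cP_m$. By the proof of Lemma \ref{Lem:tri}, its matrix in the basis $\cE^\lambda$ is triangular and analytic in $(\alpha,h)$. Its monic eigenvectors are therefore analytic nearby, so the Macdonald polynomials are regular at our parameter values and specialise to the $P_\lambda$. Their normalisation in \cite{GH} is
$$
\tilde P_\lambda=c_\lambda P_\lambda.
$$

\subsection{An orthonormal eigenbasis}\label{subsec:basis}
We come to the main step.

\begin{proposition}\label{Prop:main}
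For $\kappa,\lambda,\mu\in\Lm$, the orthogonality relations \eqref{orth} hold. Moreover,
\begin{equation}\label{dual}
\tilde P_\lambda=R_\lambda,\qquad \tilde P_\lambda(\rho)=1,\qquad \tilde P_\lambda(\rho+\mu)=\tilde P_\mu(\rho+\lambda).
\end{equation}
\end{proposition}

\begin{proof}
\emph{The dual weight.} Taking $\phi=P_\lambda$ in \eqref{R} and using \eqref{eig}, we get
\begin{equation}\label{PR}
P_\lambda(\rho+\mu)=P_\lambda(\rho)R_\mu(\rho+\lambda).
\end{equation}
In particular, $P_\lambda(\rho)\neq0$. Put $w(\lambda)=|P_\lambda(\rho)|^2/\|P_\lambda\|^2$. The square matrix with entries $\Delta(\mu)^{1/2}P_\lambda(\rho+\mu)/\|P_\lambda\|$ has orthonormal rows, hence orthonormal columns. By \eqref{PR}, this means that
\begin{equation}\label{worth}
\sum_{\lambda\in\Lm}w(\lambda)R_\mu(\rho+\lambda)\overline{R_\kappa(\rho+\lambda)}=\frac{\delta_{\mu\kappa}}{\Delta(\mu)}.
\end{equation}

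\emph{The last vertex.} Let $\xi=(nh+m)\omega_1$, which lies in $\frac{2\pi}\alpha\Lambda$ by \eqref{trunc}. The character $\chi(\lambda)=e^{\ii\alpha\langle\lambda,\xi\rangle}$ of $\Lambda$ is trivial on $Q$, and so is constant on $S_n$-orbits. Translation by $\xi$ multiplies $X^\lambda$ by $\chi(\lambda)$, preserves $\cP_m$ and commutes with the $D_r$. As the joint eigenspaces are one-dimensional, $P_\lambda(x+\xi)=\chi(\lambda)P_\lambda(x)$. Moreover,
$$
\rho+v-\xi=\rho-\big((n-1)h,-h,\dots,-h\big)
$$
is a cyclic permutation of the coordinates of $\rho$. Therefore $P_\lambda(\rho+v)=\chi(\lambda)P_\lambda(\rho)$, and \eqref{PR} gives
$$
R_v(\rho+\lambda)=\chi(\lambda),\qquad\lambda\in\Lm.
$$
Since $\chi(\lambda+\nu)=\chi(\lambda)\chi(\omega_r)$ for $\nu\in\Omega_r$, and $D_r1=\cE_r(\rho)$, we obtain $D_rR_v=\chi(\omega_r)\cE_r(\rho)R_v$. So $R_v$ is a joint eigenfunction with leading exponent $v$, that is, a multiple of $P_v$.

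\emph{Comparison of the weights.} The $P_\lambda$ with $\lambda\neq v$ and the $R_\lambda$ with $\lambda\neq v$ span the same hyperplane of $\cH$, namely the polynomials with exponents smaller than $v$. Consider the functionals
$$
f\mapsto\sum_{\lambda\in\Lm}\Delta(\lambda)\overline{\chi(\lambda)}f(\rho+\lambda),\qquad
f\mapsto\sum_{\lambda\in\Lm} w(\lambda)\overline{\chi(\lambda)}f(\rho+\lambda).
$$
The first vanishes on this hyperplane because the $P_\lambda$ are orthogonal, and the second does so by \eqref{worth}. Hence they are proportional. Since $\chi$ has no zeros, $w$ is a multiple of $\Delta$. From $\Delta(0)=1$ and $w(0)=1/\cN_0$, we find
$$
w=\Delta/\cN_0.
$$

Now \eqref{worth} says that the $R_\mu$ are orthogonal in $\cH$, with squared norms $\cN_0/\Delta(\mu)$. Their leading terms are $c_\mu X^\mu$, so $R_\mu=c_\mu P_\mu=\tilde P_\mu$ by the uniqueness of orthogonalisation. This proves \eqref{orth}. Setting $\lambda=0$ in \eqref{PR} gives $\tilde P_\mu(\rho)=R_\mu(\rho)=1$, and multiplying \eqref{PR} by $c_\lambda$ then gives the last identity in \eqref{dual}.
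\end{proof}

It remains to pass to the notation of \cite{GH}. There one uses the base $e_j-e_{j+p}$, $j=1,\dots,n-1$, with indices modulo $n$, together with its positive roots $A^+_{n-1,p}$ and fundamental weights $\omega_{j,p}$. The permutation $\sigma_p\colon e_{jp}\mapsto e_j$ carries this base to the standard one. Put
$$
\Lambda^+_{p,m}=\sigma_p^{-1}(\Lm),\qquad
\rho_p=g\sum_{j=1}^{n-1}\omega_{j,p}-\frac{2\pi}\alpha\sum_{j=n-p+1}^{n-1}\omega_{j,p}.
$$
The Hilbert space is $L^2(\rho_p+\ve\Lambda^+_{p,m})$, with counting measure. The Hamiltonians are $\frac12(\hat\cS_{r,M}+\hat\cS_{n-r,M})$, where
$$
(\hat\cS_{r,M}\phi)(x)=\sum_\nu\sgn\big(V_\nu(g;x)\big)\sqrt{V_\nu(g;x)V_{-\nu}(g;x+\ve\nu)}\;\phi(x+\ve\nu)
$$
and the sum is over those $\nu\in\Omega_r$ for which $x+\ve\nu$ is a lattice point. For $\lambda,\mu\in\Lambda^+_{p,m}$, one defines
\begin{gather*}
\Delta_p(\mu)=\prod_{a\in A^+_{n-1,p}}\frac{[\langle a,\rho_p+\ve\mu\rangle]}{[\langle a,\rho_p\rangle]}\,
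\frac{(\langle a,\rho_p\rangle+h)_{\ve\langle a,\mu\rangle}}{(\langle a,\rho_p\rangle+1-h)_{\ve\langle a,\mu\rangle}},\\
\Psi_{\lambda,p}(\rho_p+\ve\mu)=\bigg(\frac{\Delta_p(\lambda)\Delta_p(\mu)}{\sum_\kappa\Delta_p(\kappa)}\bigg)^{1/2}
\tilde P_{\sigma_p(\lambda)}\Big(h\sum_{j=1}^{n-1}\omega_{j,p}+\mu\Big),
\end{gather*}
where $\kappa$ runs over $\Lambda^+_{p,m}$.

\begin{theorem}[{\cite[Theorem 1]{GH}}]\label{Thm}
Under the conditions \eqref{cond}, the functions $\Psi_{\lambda,p}$, $\lambda\in\Lambda^+_{p,m}$, form an orthonormal basis of $L^2(\rho_p+\ve\Lambda^+_{p,m})$. They satisfy
$$
\hat\cS_{r,M}\Psi_{\lambda,p}=\cE_r\big(\rho+\sigma_p(\lambda)\big)\Psi_{\lambda,p},\qquad r=1,\dots,n-1.
$$
\end{theorem}

\begin{proof}
Write $\mu'=\sigma_p(\mu)$, and similarly for other weights. Then
\begin{equation}\label{dict}
\ve\,\sigma_p(\rho_p+\ve\mu)\equiv\rho+\mu'\pmod{\tfrac{2\pi}\alpha\Lambda}.
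\end{equation}
Shifts by $\frac{2\pi}\alpha\Lambda$ change the sines in $\Delta_p$ by signs that cancel between numerator and denominator. Hence $\Delta_p(\mu)=\Delta(\mu')$, where for $\ve=-1$ we also use $(z)_{-l}=(-1)^l/(1-z)_l$. By the symmetry of $\tilde P_{\lambda'}$,
$$
\Psi_{\lambda,p}(\rho_p+\ve\mu)=\cN_0^{-1/2}\Delta(\lambda')^{1/2}\Delta(\mu')^{1/2}\tilde P_{\lambda'}(\rho+\mu').
$$
Orthonormality is thus \eqref{orth}, and the number of functions equals the dimension of the space.

Finally, \eqref{dict} gives $V_\nu(g;\rho_p+\ve\mu)=V_{\nu'}(h;\rho+\mu')$. By \eqref{balance}, the operator $\hat\cS_{r,M}$ therefore corresponds to $\Delta^{1/2}D_r\Delta^{-1/2}$, and the eigenvalue equations are \eqref{eig}.
\end{proof}

\section{Discussion}\label{sec:disc}
The proof runs opposite to the usual order, in that self-duality appears at the end. In fact, the general $A_{n-1}$ statement follows. For fixed $\lambda,\mu$, the two numerical identities in \eqref{dual} are identities between rational functions of $u=e^{\ii\alpha/2n}$ and $z=e^{\ii\alpha g/2}$. Taking $p=1$, $g>0$ and $\alpha=2\pi/(ng+m)$, we have proved them on an arc of the curve $u^{nm}z^n=-1$ for every large $m$. Hence they hold identically.

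As in \cite{GH}, the constant $\cN_0$ in the theorem is defined as the total mass of the weight. Its evaluation as a product is a separate result \cite{vDV,GH}, which we have neither used nor reproved.

The comparison of weights requires the last element of $\Lm$ to be the image of the origin under a rotation of the simplex. It would be interesting to know how far the argument extends to the other root systems treated in \cite{vDE}, where such a rotation need not exist. Couplings of type (ii) lie outside its scope, since Lemma \ref{Lem:zeros} depends on the type (i) condition.

\end{document}
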